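\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{a4}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\Com}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\mathcal{B}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\ch}{\mathbf{c}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\renewcommand{\theenumi}{\alph{enumi}}

\begin{document}

\title[Optimal gauge functions]{Optimal gauge functions for escaping and Julia sets of bounded type functions of finite order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $\rho\geq1/2$, we determine all gauge functions $h$ such that the escaping set of each bounded type entire function of order $\rho$ has infinite Hausdorff measure with respect to $h$. They are exactly those for which the lower limit of $(h(t)/t^2)^{1/\log^*(1/t)}$ as $t\to0$ exceeds $2\rho$, where $\log^*$ is the inverse of the tower function. For functions with $N$ tracts the threshold is $2\rho/N$. This closes the gap between the upper and lower estimates of Peter. We also treat the threshold itself and obtain exact gauge functions. In particular, the Julia set of a hyperbolic exponential map has positive and locally finite measure for gauge functions comparable to $t^2\,2^{\log^*(1/t)}$.
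\end{abstract}

\maketitle

\section{Main results and outline}
\subsection{Introduction and main results}
For a transcendental entire function $f$, we write $\J(f)$ for the \emph{Julia set}, where the iterates $f^n$ fail to be normal, and $I(f)$ for the \emph{escaping set}, where they tend to $\infty$. Let $S(f)$ be the closure of the set of critical and finite asymptotic values. The class $\B$ of \emph{bounded type} functions consists of those $f$ for which $S(f)$ is bounded. In this class $I(f)\subset\J(f)$, by a theorem of Eremenko and Lyubich \cite{EL}. A function $f\in\B$ is \emph{hyperbolic} if every point of $S(f)$ is attracted by an attracting cycle. With $M(r,f):=\max_{\abs z=r}\abs{f(z)}$, the \emph{order} of $f$ is
\[\rho(f):=\limsup_{r\to\infty}\frac{\log\log M(r,f)}{\log r},\]
and we put $\B_\rho:=\{f\in\B:\rho(f)=\rho\}$ for $\rho<\infty$. The components of $\{z:\abs{f(z)}>R\}$, for large $R$, are the \emph{tracts} of $f\in\B$. Their number $N$ does not depend on $R$, and $1\leq N\leq2\rho(f)$ by the Denjoy--Carleman--Ahlfors theorem.

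A \emph{gauge function} is a non-decreasing, right continuous function $h:[0,\eps)\to[0,\infty)$ with $h(0)=0$. The associated Hausdorff measure is
\[\Hm^h(A):=\lim_{\delta\to0}\inf\Big\{\sum_i h(\diam A_i):A\subset\bigcup_iA_i,\ \diam A_i<\delta\Big\}.\]
McMullen \cite{McM} proved that the Julia sets of the maps $E_\lambda(z):=\lambda e^z$ have Hausdorff dimension two, and Bara\'nski \cite{Ba} and Schubert \cite{Sch} extended this to all $f\in\B_\rho$. The area, however, is often zero \cite{EL,McM}. Aspenberg and Bergweiler \cite{AB} showed that it is positive if $f$ has $N$ tracts and $\log\log M(r,f)/\log r$ tends to $N/2$ fast enough, and Cui \cite{Cui} showed that their condition is essentially sharp. See \cite{BR} for a survey.

Peter \cite{P1,P2} measured these sets on a finer scale. For $0<\lambda<1/e$, let $\beta_\lambda$ be the repelling real fixed point of $E_\lambda$, and let $\Phi_\lambda$ be its K\oe nigs function. This function is increasing on $[\beta_\lambda,\infty)$, vanishes at $\beta_\lambda$, and satisfies $\Phi_\lambda\circ E_\lambda=\beta_\lambda\Phi_\lambda$. Put $h_{\lambda,\gamma}(t):=t^2\Phi_\lambda(1/t)^\gamma$. The main theorem of \cite{P2} states that
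\begin{equation}\label{peter}
\Hm^{h_{\lambda,\gamma}}(I(f))=\infty\quad\text{for all }f\in\B_\rho\quad\text{if }\gamma>\frac{\log\rho+K_1}{\log\beta_\lambda},
\end{equation}
with an unspecified constant $K_1$. For large $\rho$, it is also shown there that the measure can vanish if $\gamma<(\log\rho-K_2)/\log\beta_\lambda$, with another constant $K_2$. In \cite{P1}, Peter raised the question of characterizing the gauge functions for which $\J(E_\mu)$ has zero or infinite measure. He proved that the $h_{\lambda,\gamma}$-measure is infinite if $\beta_\lambda^\gamma>2$, and that for $0<\mu<1/e$ it is zero if $\beta_\lambda^\gamma<2$. The case $\beta_\lambda^\gamma=2$ is not covered.

We find the best constant in \eqref{peter} for all $\rho\geq1/2$, and we do so for arbitrary gauge functions. Let $e_0:=1$, $e_{n+1}:=\exp(e_n)$ and
\[\log^*x:=\min\{n\geq0:x\leq e_n\}.\]
By Lemma \ref{tower} below,
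\begin{equation}\label{compare}
h_{\lambda,\gamma}(t)\asymp t^2(\beta_\lambda^\gamma)^{\log^*(1/t)}\quad\text{as }t\to0.
\end{equation}

\begin{theo}\label{main}
Let $N\geq1$ be an integer, $\rho\geq N/2$, and $h$ a gauge function. The following are equivalent.
\begin{enumerate}
\item $\displaystyle\liminf_{t\to0}\big(h(t)/t^2\big)^{1/\log^*(1/t)}>2\rho/N$.
\item $\Hm^h(I(f))=\infty$ for every $f\in\B_\rho$ with at least $N$ tracts.
\item $\Hm^h(\J(f))>0$ for every $f\in\B_\rho$ with at least $N$ tracts.
\end{enumerate}
In particular, $\Hm^{h_{\lambda,\gamma}}(I(f))=\infty$ holds for all $f\in\B_\rho$ if and only if
\[\gamma>\frac{\log(2\rho)}{\log\beta_\lambda}.\]
\end{theo}

So the optimal value of $K_1$ is $\log2$. What happens at the threshold depends on how fast $\log\log M(r,f)/\log r$ approaches $\rho$, and the next three theorems describe this dependence. By a \emph{control sequence} we mean a non-increasing sequence $\kappa=(\kappa_n)_{n\geq1}$ with $\kappa_n\geq1$. For $r>1$, $0<t<1$ and a gauge function $h$, put
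\[\kappa(r):=\kappa_{\log^*r},\qquad h_\kappa(t):=t^2\prod_{n=1}^{\log^*(1/t)}\kappa_n,\qquad \ell_\kappa(h):=\liminf_{t\to0}\frac{h(t)}{h_\kappa(t)}.\]
We call $\kappa$ \emph{admissible} if $\inf_n2^n(\kappa_n-1)>0$. Adding $2^{-n}$ to $\kappa_n$ makes any control sequence admissible and changes $h_\kappa$ only by a bounded factor.

\begin{theo}\label{below}
Let $\kappa$ be a control sequence. Suppose that $f\in\B$ has at least $N$ tracts and that
\begin{equation}\label{growth}
\frac{\log\log M(r,f)}{\log r}\leq\frac N2\,\kappa(r)+O\Big(\frac1{\sqrt{\log r}}\Big)\quad\text{as }r\to\infty.
\end{equation}
Then for every open set $U$ meeting $\J(f)$ there is $c>0$ such that
\[\Hm^h(I(f)\cap U)\geq c\,\ell_\kappa(h)\]
for all gauge functions $h$. Moreover, $\Hm^h(I(f))=\infty$ if $\ell_\kappa(h)>0$, and $\Hm^h$ is not $\sigma$-finite on $I(f)$ if $\ell_\kappa(h)=\infty$.
\end{theo}

If $f$ is of finite type, that is, $\log M(r,f)=O(r^\rho)$, we may take $\kappa_n=2\rho/N$. For such $f$ the measure is therefore infinite even when $\beta_\lambda^\gamma=2\rho/N$. If $\prod\kappa_n$ converges, we may take $h(t)=t^2$ and recover the theorem of Aspenberg and Bergweiler.

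For the opposite estimate, fix $R_0>0$ and let $\theta(r)$ be the Lebesgue measure of $\{t\in[0,2\pi]:\abs{f(re^{it})}>R_0\}$.

\begin{theo}\label{above}
Let $\kappa$ be admissible. Suppose that $f\in\B$ has finite order and that, for some $R_0$,
\begin{equation}\label{angle}
\frac{\theta(r)}{2\pi}\leq\frac1{\kappa(r)}+O\Big(\frac1{\sqrt{\log r}}\Big)\quad\text{as }r\to\infty.
\end{equation}
\begin{enumerate}
\item The set $I(f)$ is a countable union of sets $X_i$ such that $\Hm^h(X_i)\leq C_i\,\ell_\kappa(h)$ for all gauge functions $h$, with constants $C_i>0$.
\item If $f$ is hyperbolic and $U$ is bounded, there is $C>0$ such that $\Hm^h(\J(f)\cap U)\leq C\,\ell_\kappa(h)$ for all gauge functions $h$.
\end{enumerate}
\end{theo}

This is a quantitative counterpart of the zero area criteria in \cite{EL,Cui}. We say that $h_\kappa$ is an \emph{exact gauge} for $f$ if for every bounded open set $U$ meeting $\J(f)$ there are $c,C>0$ with
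\[c\,\ell_\kappa(h)\leq\Hm^h(I(f)\cap U)\leq\Hm^h(\J(f)\cap U)\leq C\,\ell_\kappa(h)\]
for all gauge functions $h$. The following result shows that the gauge in Theorem \ref{below} cannot be improved.

\begin{theo}\label{examples}
For every $N\geq1$ and every admissible $\kappa$ there is a hyperbolic $f\in\B$ of order $\frac N2\lim\kappa_n$ with exactly $N$ tracts which satisfies \eqref{growth} and for which $h_\kappa$ is an exact gauge.
\end{theo}

For the classical examples we obtain the following.

\begin{coro}\label{classical}
Let $f$ be hyperbolic.
\begin{enumerate}
\item If $f=P_1e^{P_2}$ with polynomials $P_1\not\equiv0$ and $P_2$, where $\deg P_2\geq1$, then $t^2\,2^{\log^*(1/t)}$ is an exact gauge for $f$.
\item If $f(z)=a\sum_{n\geq0}z^n/\Gamma(1+n/\rho)$ is a multiple of a Mittag-Leffler function, with $a\neq0$ and $\rho>1/2$, then $t^2(2\rho)^{\log^*(1/t)}$ is an exact gauge for $f$.
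\end{enumerate}
Without hyperbolicity, $\Hm^h$ is still infinite and $\sigma$-finite on $I(f)$ whenever $h$ is comparable to the stated function.
\end{coro}

Part (a) answers the question from \cite{P1} for hyperbolic exponential maps. Locally, the measure of the Julia set is zero, positive and finite, or infinite according as $\liminf_{t\to0}h(t)/(t^22^{\log^*(1/t)})$ is.

Like \cite{P2}, we obtain the estimate from below from McMullen's method of nested sets \cite{McM} and an estimate of Denjoy--Carleman--Ahlfors type, an approach that goes back to \cite{AB}. The growth of $f$ controls only averages of the width of the tracts. Their density in an individual square may be well below $N/(2\rho)$, so that a bound valid for every square loses a constant factor in each iteration. The new ingredient is a weight $v$, which records the local conformal width of the tracts. A weighted form of Ahlfors' length--area argument shows that one iteration multiplies $v$-weighted area by at least $1/\kappa(r)$, up to summable errors. For the estimate from above, we follow an orbit until it first becomes very large. The examples come from an approximation theorem of Rempe \cite{Re}. Those with $\lim\kappa_n=1$ are close in spirit to the examples in \cite{Cui}.

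Section 2 collects the tools that are common to both estimates. Theorem \ref{below} is proved in section 3. Section 4 contains the proofs of Theorems \ref{above} and \ref{examples}, from which Theorem \ref{main} and Corollary \ref{classical} are then deduced.

\section{Notations and preliminaries}

\subsection{Notations}
We write $D(z,r)$ for the open disk with center $z$ and radius $r$, $\mathbb D:=D(0,1)$ and $\mathbb H:=\{\Re z>0\}$. The area of $A\subset\Com$ is $\abs A$, and $dA$ is the area element. The letters $c,C$ denote positive constants whose values may change. They may depend on $f$, $\kappa$ and other fixed data, but never on $h$ or on the running variables. We write $a\asymp b$ if $ca\leq b\leq Ca$.

Given a control sequence, let $\Lambda_n:=\kappa_1\cdots\kappa_n$. Then
\begin{equation}\label{shift}
\Lambda_n\leq\Lambda_{n+p}\leq\kappa_1^p\Lambda_n\quad\text{for }p\geq0.
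\end{equation}
So passing to a shifted sequence $(\kappa_{n+p})_n$ changes $h_\kappa$ by a bounded factor. It also preserves admissibility. Further, for each $a>0$,
\begin{equation}\label{scale}
h_\kappa(at)\leq\kappa_1a^2h_\kappa(t)\quad\text{for all sufficiently small }t.
\end{equation}

\subsection{Preliminaries}

\subsubsection{The logarithmic transform}
Let $f\in\B$. After conjugation by $z\mapsto az$ with $a$ large, we may assume that $S(f)\cup\{f(0)\}\subset\mathbb D$ and that $R_0=1$. This preserves \eqref{growth}, and it preserves \eqref{angle} up to a shift of $\kappa$. By \eqref{shift} and Lemma \ref{measure}(a) below, it does not affect the conclusions of Theorems \ref{below} and \ref{above}. We use this normalization in their proofs.

We recall the following facts from \cite[section 2]{EL}. On $\T:=\{z:\abs{f(e^z)}>1\}$ there is a $2\pi i$-periodic holomorphic function $F$ with $\exp\circ F=f\circ\exp$. It maps each component $T$ of $\T$ conformally onto $\mathbb H$. The translates $T+2\pi ik$, $k\in\mathbb Z$, are pairwise disjoint, and the tracts of $f$ correspond to the components of $\T$ modulo these translations. We call the maps $G=(F|_T)^{-1}$ the \emph{branches} of $F^{-1}$. They satisfy
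\begin{equation}\label{expand}
\abs{G'(w)}\leq\frac{4\pi}{\Re w}\quad\text{for }w\in\mathbb H.
\end{equation}

\subsubsection{Chains of squares and distortion}
For an integer $m\geq100$, let $\Delta_m:=[m^2,(m+1)^2)$ and let $\Q_m$ consist of the squares
\[\{z:\Re z\in\Delta_m,\ k(2m+1)\leq\Im z<(k+1)(2m+1)\},\qquad k\in\mathbb Z.\]
For $Q\in\Q_m$, put $m(Q):=m$. Let $Q^+$ and $Q^-$ be the concentric closed squares with sides $2m+3$ and $2m-1$, and let $D_Q$ be the concentric disk of radius $m^2/2$. From now on, a \emph{square} is an element of some $\Q_m$ with $m\geq m_0$. The integer $m_0\geq100$ will be chosen large. The sets $G(Q)$ belonging to different pairs of a branch $G$ and a square $Q$ are disjoint.

\begin{defi}
A \emph{chain} of length $n\geq0$ is a sequence $\ch=(Q_0,G_1,Q_1,\ldots,G_n,Q_n)$ of squares $Q_k$ and branches $G_k$ with $G_k(Q_k)\cap Q_{k-1}\neq\emptyset$ for $1\leq k\leq n$. We put
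\[\phi_\ch:=G_1\circ\cdots\circ G_n\quad\text{and}\quad B_\ch:=\phi_\ch(Q_n).\]
A \emph{successor} of $\ch$ is a chain of length $n+1$ which begins with $\ch$.
\end{defi}

\begin{lemm}\label{chain}
Let $\ch$ be a chain of length $n$ with last square $Q\in\Q_m$. Then $\phi_\ch$ is defined and univalent in $D_Q$, and with an absolute constant $C$,
\begin{equation}\label{distortion}
\sup_{Q^+}\abs{\phi_\ch'}^2\leq\Big(1+\frac Cm\Big)\inf_{Q^+}\abs{\phi_\ch'}^2.
\end{equation}
If $n\geq1$, then $\diam B_\ch\leq40/m$. Likewise, $\diam G(Q)\leq40/m<1$ for every branch $G$.
\end{lemm}
\begin{proof}
By \eqref{expand}, each branch $G$ satisfies $\abs{G'}\leq8\pi/m^2<1$ in $D_Q$ and $\abs{G'}\leq4\pi/m^2$ in $Q$. Hence $\diam G(D_Q)\leq8\pi$ and $\diam G(Q)\leq40/m$. It follows that $G_k$ is a contraction from $D_{Q_k}$ into $D_{Q_{k-1}}$. This proves everything except \eqref{distortion}. Since $Q^+$ lies in the concentric disk of radius $2m$, that estimate follows from Koebe's distortion theorem.
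\end{proof}

\subsection{Two results for gauge functions}

\begin{lemm}\label{tower}
Let $a>0$ and $y_n\to\infty$. If $y_{n+1}=ae^{y_n}$ for all $n$, or if $y_{n+1}=e^{ay_n}$ for all $n$, then $\log^*y_n=n+O(1)$. Moreover, \eqref{compare} holds.
\end{lemm}
\begin{proof}
The second recursion reduces to the first by considering $ay_n$. Let $b:=1+\abs{\log a}$. For large $y$ we have $e^{y-b}\leq ae^y-b$ and $ae^y+b\leq e^{y+b}$. So if $k$ is large, then $\exp^n(y_k-b)\leq y_{k+n}\leq\exp^n(y_k+b)$ for all $n$, which gives the first claim. Now take $y_n=E_\lambda^n(2\beta_\lambda)$. For $y_n\leq x\leq y_{n+1}$ we have $\Phi_\lambda(x)\asymp\beta_\lambda^n$ and $\log^*x=n+O(1)$. This is \eqref{compare}.
\end{proof}

The second lemma contains three standard facts, in a form valid for all gauge functions. Borel measures are regarded as outer measures.

\begin{lemm}\label{measure}
Let $h$ be a gauge function and $X\subset\Com$.
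\begin{enumerate}
\item If $g:X\to\Com$ is $K$-Lipschitz, then $\Hm^h(g(X))\leq(2K+1)^2\Hm^h(X)$.
\item Let $\nu$ be a finite Borel measure. Suppose that for all small $t$ we have $\nu(V)\leq Kh_\kappa(t)$ whenever $\diam V\leq t$. If $\nu(X)>0$, then $\Hm^h(X)\geq\nu(X)\ell_\kappa(h)/K$.
\item If $\abs{\{z:\dist(z,X)<t\}}\leq K/\Lambda_{\log^*(1/t)}$ for all small $t$, then $\Hm^h(X)\leq4K\ell_\kappa(h)$.
\end{enumerate}
\end{lemm}
\begin{proof}
A set of diameter at most $Kt$ splits into at most $(2K+1)^2$ sets of diameter at most $t$, which gives (a). If $0<\ell<\ell_\kappa(h)$, then $h(\diam V)\geq\ell\nu(V)/K$ for all small sets $V$, and summing over a cover gives (b). In (c), at most $4K/h_\kappa(t)$ cells of a grid of mesh $t/2$ meet $X$, and each has diameter less than $t$.
\end{proof}

\section{The estimate from below}

\subsection{Preparations}
Let $f$ be as in Theorem \ref{below}. Choose components $T_1,\ldots,T_N$ of $\T$ which belong to different tracts, and let $g_j:\mathbb H\to T_j$ be the corresponding branches. For $u>0$ we have
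\begin{equation}\label{maxmod}
u=\Re F(g_j(u))\leq\log M\big(e^{\Re g_j(u)},f\big),
\end{equation}
so $\Re g_j(u)\to\infty$ as $u\to\infty$. For $x\geq\Re g_j(1)$ we can therefore define
\[s_j(x):=\min\{s\geq0:\Re g_j(e^s)=x\}.\]
This function is increasing by the intermediate value theorem. By \eqref{expand},
\begin{equation}\label{slow}
s_j(x')-s_j(x)\geq\frac{x'-x}{4\pi}\quad\text{for }x'>x.
\end{equation}
Combining this with \eqref{maxmod}, \eqref{growth} and $\kappa(e^x)\leq\kappa(x)$, we find an integer $m_1\geq100$ such that
\begin{equation}\label{sbounds}
\frac x{13}\leq s_j(x)\leq\frac N2\kappa(x)x+C\sqrt x\quad\text{for }x\geq m_1^2\text{ and all }j.
\end{equation}
For $m\geq m_1$ and $x\in\Delta_m$, define
\[d_{j,m}:=s_j((m+1)^2)-s_j(m^2),\qquad v_j(x):=\frac{2m+1}{d_{j,m}},\qquad v(x):=\sum_{j=1}^Nv_j(x).\]
For $Q\in\Q_m$, let $v(Q)$ be the value of $v$ on $\Delta_m$. By \eqref{slow} and \eqref{sbounds},
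\begin{equation}\label{vbounds}
d_{j,m}\geq\frac{2m+1}{4\pi}\qquad\text{and}\qquad\frac cm\leq v(Q)\leq4\pi N.
\end{equation}
The weight $v$ may oscillate strongly, but its harmonic means are under control.

\begin{lemm}\label{harmonic}
If $m\geq m_1$ and $m^2\leq u_1<u_2$, then
\[\int_{u_1}^{u_2}\frac{du}{u\,v(u)}\leq\frac{\kappa(m^2)}2\Big(1+\frac Cm\Big)\Big(1+\log\frac{u_2}{u_1}\Big).\]
\end{lemm}
\begin{proof}
Put $W(u):=\int_{m_1^2}^udx/v(x)$. We have $1/v\leq N^{-2}\sum_j1/v_j$ by the Cauchy--Schwarz inequality, and $\int_{\Delta_k}dx/v_j=d_{j,k}$. So if $u\in\Delta_k$ with $k\geq m$, then \eqref{sbounds} gives
\[W(u)\leq\frac1{N^2}\sum_{j=1}^Ns_j((k+1)^2)\leq\frac{\kappa(m^2)}2(k+1)^2+Ck\leq\frac{\kappa(m^2)}2\Big(1+\frac Cm\Big)u.\]
Integration by parts bounds the integral in the lemma by $W(u_2)/u_2+\int_{u_1}^{u_2}W(u)u^{-2}\,du$, and the claim follows.
\end{proof}

The next lemma is the main step. The same weight appears on both sides, so the inequality can be iterated. Let
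\[V_m:=\{z\in\T:\Re F(z)\geq e^{m^2/13}\}.\]

\begin{lemm}\label{key}
If $m$ is large and $Q\in\Q_m$, then
\[\int_{V_m\cap Q^-}v(\Re F(z))\,dA(z)\geq\Big(1-\frac{C\log m}m\Big)\frac{v(Q)\abs Q}{\kappa(m^2)}.\]
\end{lemm}
\begin{proof}
Let $\Sigma:=\{z:m^2+1\leq\Re z\leq(m+1)^2-1\}$. Fix $j$, and put
\[u_1:=\exp s_j(m^2),\qquad u_2:=\exp s_j((m+1)^2).\]
Then $u_1\geq e^{m^2/13}\geq m^2$. For $\abs\tau\leq m$, consider the curve
\[u\mapsto g_j(u+iu\tau),\qquad u_1\leq u\leq u_2,\]
which lies in $T_j\cap V_m$. Integrating \eqref{expand} along the polygon with vertices $u$, $mu$, $mu+iu\tau$, $u+iu\tau$, we get
\[\abs{g_j(u+iu\tau)-g_j(u)}\leq b_m:=4\pi(2\log m+1).\]
So the curve starts at a point with real part at most $m^2+b_m$ and ends at a point with real part at least $(m+1)^2-b_m$. Its part in $\Sigma$ thus has length at least $2m+1-2b_m$, which is positive for large $m$.

Let $\chi$ be the characteristic function of $g_j^{-1}(V_m\cap\Sigma)$, and write $w=u+iu\tau$. By the Cauchy--Schwarz inequality,
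\begin{align*}
\frac{(2m+1-2b_m)^2}{1+\tau^2}&\leq\Big(\int_{u_1}^{u_2}\chi(w)\abs{g_j'(w)}du\Big)^2\\
&\leq\int_{u_1}^{u_2}\chi(w)\abs{g_j'(w)}^2v(u)\,u\,du\cdot\int_{u_1}^{u_2}\frac{du}{u\,v(u)}.
\end{align*}
Since $\log(u_2/u_1)=d_{j,m}$, Lemma \ref{harmonic} and \eqref{vbounds} bound the last factor by $\frac12\kappa(m^2)(1+C/m)d_{j,m}$. We integrate over $\abs\tau\leq m$ and note that $dA(w)=u\,du\,d\tau$. This yields
\begin{align*}
\int_{T_j\cap V_m\cap\Sigma}v(\Re F)\,dA&\geq\frac{2\arctan(m)\,(2m+1-2b_m)^2}{\frac12\kappa(m^2)(1+C/m)d_{j,m}}\\
&\geq\Big(1-\frac{C\log m}m\Big)\frac{2\pi(2m+1)v_j(m^2)}{\kappa(m^2)}.
\end{align*}
The set $V_m\cap\Sigma$ and the integrand are $2\pi i$-periodic, and the sets $T_j+2\pi ik$ are pairwise disjoint. Hence the integral over the part of $V_m\cap\Sigma$ in any horizontal strip of height $2\pi$ is at least the sum over $j$ of the integrals just estimated. The square $Q^-$ contains the intersections of $\Sigma$ with at least $(2m-1)/(2\pi)-1$ non-overlapping strips of this kind. As $\abs Q=(2m+1)^2$, the lemma follows.
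\end{proof}

\subsection{Proof of Theorem \ref{below}}
Let $m_0\geq m_1$ be large. Given $Q\in\Q_m$, call a pair $(G,Q')$ a \emph{child} of $Q$ if $G(Q')$ meets $V_m\cap Q^-$. This set is a compact subset of $\T$, so there are finitely many children. Their sets $G(Q')$ are disjoint and cover $V_m\cap Q^-$. By Lemma \ref{chain}, they have closures in $Q$. Also $(m(Q')+1)^2>e^{m^2/13}$, so that
\begin{equation}\label{fast}
m(Q')\geq e^m.
\end{equation}
Since $v(\Re F)=v(Q')$ on $G(Q')$, Lemma \ref{key} gives
\begin{equation}\label{children}
\sum_{(G,Q')}v(Q')\abs{G(Q')}\geq\Big(1-\frac{C\log m}m\Big)\frac{v(Q)\abs Q}{\kappa(m^2)},
\end{equation}
where the sum is over the children of $Q$.

Fix a square $Q_0$. The constants in the construction below do not depend on it. A chain starting with $Q_0$ is called \emph{good} if $(G_k,Q_k)$ is a child of $Q_{k-1}$ for every $k$. The sets $B_\ch$ of the good chains of a given length are disjoint, and $\overline{B_{\ch'}}\subset B_\ch$ if $\ch'$ is a good successor of $\ch$. By \eqref{fast} we have $m(Q_n)\geq100e_n$. In particular, $\kappa(m(Q_n)^2)\leq\kappa_{n+1}$, and $\diam B_\ch\leq1/e_n$ if $\ch$ has length $n\geq1$.

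For a good chain of length $n$, put $\omega(\ch):=v(Q_n)\abs{B_\ch}$. By \eqref{children} and \eqref{distortion}, if $m_0$ is large enough, the good successors $\ch'$ of $\ch$ satisfy
\begin{equation}\label{step}
\sum_{\ch'}\omega(\ch')\geq\big(1-m(Q_n)^{-1/2}\big)\frac{\omega(\ch)}{\kappa_{n+1}}\geq\Big(1-\frac1{10\sqrt{e_n}}\Big)\frac{\omega(\ch)}{\kappa_{n+1}}.
\end{equation}
Give the chain of length $0$ the mass $v(Q_0)\abs{Q_0}$. Inductively, divide the mass of each good chain among its good successors in proportion to $\omega$. As $\sum e_n^{-1/2}$ converges, \eqref{step} and \eqref{vbounds} show that a good chain of length $n$ has mass at most
\[C\Lambda_n\omega(\ch)\leq C\Lambda_n\abs{B_\ch}.\]
These masses define a measure on the space of infinite good chains. Each such chain determines a point, namely the intersection of its sets $B_\ch$, and this point depends continuously on the chain. Let $\mu$ be the image measure. It is carried by a compact subset of $Q_0$ on which $\Re F^n\geq e_n$ for all $n$.

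Let $V$ be a set with $\diam V\leq t<1$, and let $n:=\log^*(1/t)$. The sets $B_\ch$ of the good chains of length $n$ have diameter at most $t$. Those which meet $V$ are disjoint and lie in a closed disk of radius $2t$. Therefore
\begin{equation}\label{frostman}
\mu(V)\leq C\Lambda_nt^2=Ch_\kappa(t).
\end{equation}

Now let $m:=m(Q_0)$, and let $\nu$ be the image of $\mu$ under $\exp$. This measure is carried by $I(f)$, and its total mass is at least $cm$ by \eqref{vbounds}. If $\diam V\leq t$ and $t$ is small, then $Q_0\cap\exp^{-1}(V)$ is covered by at most $m$ sets of diameter at most $2e^{-m^2}t$. So \eqref{frostman} and \eqref{scale} give
\[\nu(V)\leq Cme^{-2m^2}h_\kappa(t)\]
for all sufficiently small $t$. Lemma \ref{measure}(b) yields $\Hm^h(I(f))\geq ce^{2m^2}\ell_\kappa(h)$. Since $m$ is arbitrarily large, $\Hm^h(I(f))=\infty$ if $\ell_\kappa(h)>0$. If $\ell_\kappa(h)=\infty$, the same lemma shows that sets of finite $\Hm^h$-measure are $\nu$-null, so $\Hm^h$ is not $\sigma$-finite on $I(f)$.

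Finally, fix one such measure $\nu$, and choose a disk $D\subset U$ which meets $\J(f)$. By Montel's theorem, $\bigcup_nf^n(D)$ omits at most one point of $\Com$. As $\nu$ has no atoms, $\nu(f^n(D))>0$ for some $n$. The map $f^n$ is Lipschitz on $D$ and maps $I(f)\cap D$ onto $I(f)\cap f^n(D)$. Parts (a) and (b) of Lemma \ref{measure} now give $\Hm^h(I(f)\cap U)\geq c\,\ell_\kappa(h)$.\qed

\section{The estimate from above}

\subsection{Preparations}
Let $f$ and $\kappa$ be as in Theorem \ref{above}. Fix $\sigma>\max\{1,\rho(f)\}$, and define $x_0:=1$ and $x_{j+1}:=\exp(2\sigma x_j)$. By Lemma \ref{tower}, $\log^*x_j=j+O(1)$. We say that $Q\in\Q_m$ has \emph{level} $j$ if $x_j\leq m^2<x_{j+1}$. The level of a chain is that of its last square.

Let $m_0$ be large, and let $\ch$ be a chain of level $j$ with last square $Q\in\Q_m$. If a successor ends with $(G,Q')$, then
\[m(Q')^2\leq\log M\big(e^{(m+1)^2},f\big)\leq\exp(2\sigma m^2)<x_{j+2}.\]
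So all successors have level at most $j+1$.

For $z\in Q^+$ we have $e^{\Re z}\leq x_{j+2}$. Hence $\kappa(e^{\Re z})\geq\kappa_{j+p}$, with an integer $p\geq0$ independent of $j$. By \eqref{angle} and the periodicity of $\T$,
\[\abs{\T\cap Q^+}\leq\Big(1+\frac Cm\Big)\frac{\abs Q}{\kappa_{j+p}}.\]
The sets $G(Q')$ that belong to the successors of $\ch$ are disjoint subsets of $\T\cap Q^+$. So \eqref{distortion} shows that the areas of the sets $B_{\ch'}$ of all successors add up to at most $(1+C/m)\abs{B_\ch}/\kappa_{j+p}$.

Here $m\geq\sqrt{x_j}$. Since $\kappa$ is admissible, we can choose $j_0$ such that for $j\geq j_0$,
\[\frac C{\sqrt{x_j}}\leq4^{-j}\qquad\text{and}\qquad q_j:=\frac{1+4^{-j}}{\kappa_{j+p}}\leq1-3^{-j}.\]
We now fix $m_0$ with $m_0^2\geq x_{j_0}$; any larger value would also do. Then every chain $\ch$ has level $j\geq j_0$, and its successors satisfy
\begin{equation}\label{decay}
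\sum_{\ch'}\abs{B_{\ch'}}\leq q_j\abs{B_\ch}.
\end{equation}

Put $R:=\exp(m_0^2)$. For large integers $L$, put $r_L:=\exp(x_{L+1})$ and $n_L:=\lceil x_L\rceil$. Let $Y_L$ be the set of all $z$ for which there is $k\in\{0,\ldots,n_L\}$ such that
\[\abs{f^i(z)}\geq R\ \text{ for }0\leq i\leq k,\qquad\text{and}\qquad k=n_L\ \text{ or }\ \abs{f^k(z)}\geq r_L.\]
So the orbit of a point of $Y_L$ either stays large for a long time, or becomes very large before it first enters $D(0,R)$.

\begin{lemm}\label{stopping}
For every bounded set $U$ there is $C$ such that $\abs{Y_L\cap U}\leq C/\Lambda_L$ for all large $L$.
\end{lemm}
\begin{proof}
The set $U\setminus D(0,R)$ is covered by the images of finitely many squares under $\exp$. So it suffices to estimate the area of $Q_0\cap\exp^{-1}(Y_L)$ for a fixed square $Q_0$, whose level we may assume to be less than $L$. Consider chains starting with $Q_0$. Let $\mathcal S$ consist of those of length at most $n_L$ in which the last square, and no other, has level at least $L$. Let $\mathcal S'$ consist of those of length $n_L$ in which all squares have level less than $L$.

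Suppose that $\zeta\in Q_0$ and $e^\zeta\in Y_L$, with $k$ as in the definition of $Y_L$. The squares containing $\zeta,F(\zeta),\ldots,F^k(\zeta)$ and the branches along this orbit form a chain. If $\Re F^k(\zeta)\geq x_{L+1}$, its level is at least $L$. Hence some initial segment $\ch$ of it lies in $\mathcal S\cup\mathcal S'$, and $\zeta\in B_\ch$.

Put $\omega_j:=\prod_{i=j_0}^{j-1}q_i^{-1}$. This sequence increases, and $\omega_j\asymp\Lambda_j$ by \eqref{shift}. To a chain $\ch$ of level $j$ we assign the weight $\omega_j\abs{B_\ch}$. Its successors have level at most $j+1$, so by \eqref{decay} their total weight is at most $\omega_{j+1}q_j\abs{B_\ch}=\omega_j\abs{B_\ch}$. Start with the chain $(Q_0)$, and repeatedly replace the chains of level less than $L$ by their successors. The total weight never increases, and after $n_L$ steps we obtain
\[\omega_L\sum_{\ch\in\mathcal S}\abs{B_\ch}\leq C.\]
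Also, \eqref{decay} gives
\[\sum_{\ch\in\mathcal S'}\abs{B_\ch}\leq(1-3^{-L})^{n_L}\abs{Q_0}\leq\kappa_1^{-L}\leq\frac1{\Lambda_L}\]
for large $L$. The two estimates prove the lemma.
\end{proof}

\begin{lemm}\label{shadow}
Let $0<\eps\leq1$. There is an integer $p'\geq0$ such that for all small $t$, the number $L:=\log^*(1/t)-p'$ has the following property. If $\abs{z-z^*}\leq t$, $k\leq(n_L+1)^2$ and $\abs{f^i(z)}<r_L$ for $0\leq i<k$, then
\[\abs{f^i(z)-f^i(z^*)}\leq\eps\quad\text{for }0\leq i\leq k.\]
\end{lemm}
\begin{proof}
Let $\Gamma_L:=\exp((r_L+2)^\sigma)$. By Cauchy's estimate, $\abs{f'}\leq\Gamma_L$ on $\overline{D(0,r_L+1)}$ for large $L$. By induction on $i$, the conclusion holds as soon as $1/t\geq\Gamma_L^{(n_L+1)^2}/\eps$. The value of $\log^*$ at the right hand side is at most $L+O(1)$, so this inequality holds if $p'$ is large enough.
\end{proof}

To handle orbits that return to a bounded region, we use the convergence of the Poincar\'e series with exponent two. The proof is the familiar one with a wandering disk. Let $P(f)$ be the closure of $\bigcup_{n\geq0}f^n(S(f))$. If $f$ is hyperbolic, then $P(f)$ is a compact subset of the Fatou set, and the Fatou set is a finite union of attracting basins \cite[Proposition 2.1]{BFR}.

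\begin{lemm}\label{poincare}
Let $f$ be hyperbolic, $U$ a disk and $Z\subset\Com\setminus P(f)$ compact. There is $C$ such that
\[\sum_{n\geq0}\abs{U\cap f^{-n}(X)}\leq C\abs X\]
for all measurable $X\subset Z$.
\end{lemm}
\begin{proof}
By compactness we may assume that $X\subset D:=D(w,r)$, where $D(w,2r)$ is disjoint from $P(f)$. The Fatou set is dense and consists of attracting basins. So a small disk $D'\subset D$ around a non-periodic Fatou point satisfies $f^k(D')\cap D'=\emptyset$ for all $k\geq1$.

Consider all inverse branches $\phi$ of all iterates $f^n$ on $D(w,2r)$ for which $\phi(D)$ meets $U$. They are univalent and omit $P(f)$. By Koebe's one-quarter theorem, $\abs{\phi'}$ is uniformly bounded at the points of $D$ that are mapped into $U$. By the distortion theorem, all sets $\phi(D)$ therefore lie in one disk $U'$, and $\abs{\phi(X)}\leq C\abs X\abs{\phi(D')}$. The sets $\phi(D')$ are pairwise disjoint, so the sum is at most $C\abs X\abs{U'}$.
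\end{proof}

\subsection{Proof of Theorem \ref{above}}
(a) Let $J_R:=\{z:\abs{f^i(z)}\geq R+1\text{ for all }i\geq0\}$. Choose $L$ for small $t$ according to Lemma \ref{shadow}, with $\eps=1$. Suppose that $\dist(z,J_R)<t$, and let $k$ be the first index with $k=n_L$ or $\abs{f^k(z)}\geq r_L$. Then $\abs{f^i(z)}\geq R$ for $i\leq k$, so $z\in Y_L$. Lemma \ref{stopping}, \eqref{shift} and Lemma \ref{measure}(c) show that $\Hm^h(X)\leq C\ell_\kappa(h)$ for every bounded $X\subset J_R$, with $C$ depending on $X$.

We have $I(f)\subset\bigcup_nf^{-n}(J_R)$. Apart from the countably many critical points of the iterates, this union is covered by countably many Lipschitz images of bounded subsets of $J_R$. Now Lemma \ref{measure}(a) gives the claim.

(b) We may assume that $m_0$ was chosen so large that $P(f)\cup U\subset D(0,R-1)$. Let $0<\eps<\min\{1,\dist(\J(f),P(f))\}$, and put
\begin{align*}
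Z_1&:=\{z:R\leq\abs z\leq R+M(R,f)\},\\
Z_2&:=\{z:\abs z\leq R,\ \dist(z,\J(f))\leq\eps\}.
\end{align*}
Both sets are compact and disjoint from $P(f)$. For small $t$, choose $L$ according to Lemma \ref{shadow}. Let $\dist(z,\J(f)\cap U)<t$, so that $z\in D(0,R)$. We distinguish two cases.

Suppose first that the orbit of $z$ meets $Y_L\cap Z_1$. By Lemmas \ref{poincare} and \ref{stopping}, such points form a set of area at most $C\abs{Y_L\cap Z_1}\leq C/\Lambda_L$.

Suppose now that the orbit avoids $Y_L\cap Z_1$. Each time it leaves $D(0,R)$, it lands in $Z_1\setminus Y_L$. It then returns to $D(0,R)$ after at most $n_L$ steps and stays in $D(0,r_L)$ meanwhile. Thus the whole orbit lies in $D(0,r_L)$, and at least $n_L$ of its first $(n_L+1)^2$ points lie in $D(0,R)$. By Lemma \ref{shadow} and the invariance of $\J(f)$, they lie in $Z_2$. So $z$ belongs to at least $n_L$ of the sets $f^{-i}(Z_2)$. By Lemma \ref{poincare}, such points form a set of area at most $C/n_L$, and $n_L\geq\Lambda_L$ for large $L$.

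Hence the $t$-neighborhood of $\J(f)\cap U$ has area at most $C/\Lambda_L$. The claim follows from \eqref{shift} and Lemma \ref{measure}(c).\qed

\subsection{Proof of Theorem \ref{examples}}
We use the following result of Rempe \cite[Theorem 1.7]{Re}, where $\log_+:=\max\{\log,0\}$.

\begin{theo}\label{rempe}
Let $H:=\{x+iy:x>-14\log_+\abs y\}$. Let $T\subset\Com$ be an unbounded simply connected domain, and let $\Psi:T\to H$ be a conformal isomorphism such that $z_n\to\infty$ whenever $\Psi(z_n)\to\infty$. Then there is $g\in\B$ such that, as $z\to\infty$, we have $g(z)=e^{\Psi(z)}+O(1/z)$ for $z\in T$ and $g(z)=O(1/z)$ for $z\notin T$.
\end{theo}

Put $\alpha_n:=2/\kappa_n$. This sequence is non-decreasing, and admissibility gives $\alpha_n\leq2-c2^{-n}$. For $\zeta\in\mathbb H$, define
\[\alpha(\zeta):=\alpha_4+\sum_{n=0}^\infty(\alpha_{n+5}-\alpha_{n+4})\frac\zeta{\zeta+e_n},\qquad A(\zeta):=\int_0^\zeta\alpha(\xi)\,d\xi.\]
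Each quotient $\zeta/(\zeta+e_n)$ has positive real part and modulus less than $1$. So $\alpha_4\leq\Re\alpha\leq\abs\alpha\leq\lim\alpha_n\leq2$. Since $\mathbb H$ is convex, $A$ is univalent in $\mathbb H$. It is real on the positive axis.

Let $\zeta=s+i\varphi$ with $s$ large and $\abs\varphi\leq\pi$, and put $k:=\log^*s$. Then $e_n\leq\log s$ for $n\leq k-2$, and $e_n\geq e^s$ for $n\geq k+1$. Splitting the series accordingly, we obtain
\[\alpha_{k+3}-\frac{2\log s}s\leq\Re\alpha(\zeta)\leq\alpha_{k+5}+4se^{-s}.\]
We integrate the lower bound over $[\sqrt s,s]$, where $\log^*\geq k-1$, and the upper bound along the vertical segment from $s$ to $\zeta$. This gives
\begin{equation}\label{Abounds}
\begin{gathered}
\alpha_{k+2}\,s-C\sqrt s\leq\Re A(\zeta)\leq2s+2\pi,\\
\abs{\Im A(\zeta)}\leq\abs\varphi(\alpha_{k+5}+4se^{-s}).
\end{gathered}
\end{equation}

Let $b>0$ be large. For $w\in H$, write $w+b=e^{s+i\varphi}$ with $\abs\varphi<\pi$. Then $s$ is as large as we wish, uniformly in $w$, if $b$ is large enough. From $\Re(w+b)\geq-14s$ we get $\abs\varphi\leq\pi/2+Cse^{-s}$, with $C$ independent of $b$. Since $\alpha_{k+5}\leq2-c2^{-k}\leq2-c/s$, it follows from \eqref{Abounds} that $\abs{\Im A(s+i\varphi)}<\pi$ for a suitable $b$. Hence
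\[\psi(w):=\exp A(\log(w+b))\]
is univalent in $H$, and $\psi(w)\to\infty$ if and only if $w\to\infty$. Let $g$ be the function given by Theorem \ref{rempe} for $T:=\psi(H)$ and $\Psi:=\psi^{-1}$. There is $C_0$ with $\abs{g-e^\Psi}\leq C_0$ in $T$ and $\abs g\leq C_0$ outside $T$.

For large $R'$, the connected set $\psi(\{\Re w>\log(R'+C_0)\})$ lies in $\{\abs g>R'\}$ and contains $\{\abs g>R'+2C_0\}$. As $g$ is unbounded in each tract, it has exactly one tract. Now define
\[f(z):=a\,g(z^N),\]
with $a>0$ so small that $f(\overline{\mathbb D})\subset\mathbb D$ and $a(S(g)\cup\{g(0)\})\subset\mathbb D$. Then $S(f)\subset\mathbb D$, and $\mathbb D$ lies in the basin of an attracting fixed point, so $f$ is hyperbolic. The tract of $g$ is simply connected and omits $0$, so $f$ has exactly $N$ tracts.

Suppose that $r=\abs z$ is large and $\abs{f(z)}>R_0:=a(C_0+1)$. Then $z^N=\psi(w)$ with $w\in\mathbb H$. With $s,\varphi,k$ as before, we have $\abs\varphi<\pi/2$ and $N\log r=\Re A(s+i\varphi)\asymp s$. In particular, $k\leq\log^*r\leq k+2$. Now \eqref{Abounds} gives
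\[s\leq\frac N2\kappa(r)\log r+C\sqrt{\log r},\qquad\abs{\arg(z^N)}\leq\frac\pi{\kappa_{\log^*r+5}}+\frac C{\log r}.\]
Since $\log\abs{f(z)}\leq e^s+C$, the first inequality yields \eqref{growth}. The second yields \eqref{angle} for the shifted sequence $(\kappa_{n+5})$.

By \eqref{growth}, $\rho(f)\leq\frac N2\lim\kappa_n$. For real $w\to\infty$ we have $\log\log\abs{g(\psi(w))}=s+o(1)$ and $\log\psi(w)=A(s)\leq s\lim\alpha_n$, so equality holds. Finally, Theorem \ref{below}, Theorem \ref{above}(b) and \eqref{shift} show that $h_\kappa$ is an exact gauge for $f$.\qed

\subsection{Proofs of Theorem \ref{main} and Corollary \ref{classical}}

\begin{proof}[Proof of Theorem \ref{main}]
Put $K:=2\rho/N\geq1$. Suppose that (a) holds, and choose a constant sequence $\kappa$ whose value lies strictly between $K$ and the lower limit in (a). Then $\ell_\kappa(h)=\infty$, and every $f\in\B_\rho$ satisfies \eqref{growth}. So (b) follows from Theorem \ref{below}. Since $I(f)\subset\J(f)$, (b) implies (c).

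Suppose that (a) fails. Then there are $t_j\to0$ such that the numbers $N_j:=\log^*(1/t_j)$ increase strictly and
\[N_j\geq j^2,\qquad h(t_j)\leq t_j^2(K+1/j)^{N_j}\qquad\text{for }j\geq1.\]
With $N_0:=0$, put $\kappa_n:=K+2/j$ for $N_{j-1}<n\leq N_j$. This sequence is non-increasing and tends to $K$. It is admissible because $\kappa_n\geq1+2/n$. Moreover,
\[\frac{h(t_j)}{h_\kappa(t_j)}\leq\Big(\frac{K+1/j}{K+2/j}\Big)^{j^2}\to0,\]
so $\ell_\kappa(h)=0$. The function from Theorem \ref{examples} belongs to $\B_\rho$, has $N$ tracts and satisfies $\Hm^h(\J(f))=0$. Thus (c) fails.

The last assertion of the theorem follows from the case $N=1$ and \eqref{compare}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{classical}]
In case (a), let $d:=\deg P_2$. The set $S(f)$ is finite, and $\log M(r,f)=O(r^d)$. There are $d$ rays on which $f\to\infty$, separated by $d$ rays on which $f\to0$, so $f$ has at least $d$ tracts. If $\abs{f(re^{it})}>1$ and $r$ is large, then $\Re P_2(re^{it})\geq-C\log r$. This gives $\theta(r)\leq\pi+O(r^{-1}\log r)$ for $R_0=1$. So \eqref{growth} and \eqref{angle} hold with $N=d$ and $\kappa_n=2$.

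In case (b), we have $f\in\B$ by \cite[section 4]{AB}. By the classical asymptotics of the Mittag-Leffler function \cite[p.~83]{GO}, $\log M(r,f)=O(r^\rho)$, and $f$ is bounded outside the sector $\abs{\arg z}\leq\pi/(2\rho)$. So \eqref{growth} and \eqref{angle} hold with $N=1$ and $\kappa_n=2\rho$.

Both sequences are admissible, and all assertions follow from Theorems \ref{below} and \ref{above}.
\end{proof}

\end{document}
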